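\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CE}{C^{\mathrm{E}}}
\newcommand{\CL}{C^{\mathrm{L}}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the Lorentzian continuation of timelike Liouville correlators on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the screening number is an integer, the Euclidean correlators of timelike Liouville field theory on the cylinder are Coulomb gas integrals. Chatterjee showed that they continue analytically in time, with Lorentzian boundary values given by an absolutely convergent contour integral. We give a short, self-contained proof of this theorem under the same hypotheses. The contour integrand is bounded by a product of one-particle functions, and a partial fraction inequality controls these in $L^p$, for some $p>1$, up to the Lorentzian boundary. Convergence, continuity and analyticity all follow from this estimate, with no decomposition into sectors. We also give short proofs of two companion theorems. Locality follows from a shear of the Euclidean cylinder, and the convergence of smeared correlators follows from a pointwise bound near the light cones.
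\newline\newline
\noindent{\scriptsize{\it Key words and phrases.} Timelike Liouville field theory, Coulomb gas, analytic continuation, locality.}
\newline
\noindent{\scriptsize{\it 2020 Mathematics Subject Classification.} 81T08, 81T40, 81T05.}
\end{abstract}

\tableofcontents

\section{Introduction}

Liouville field theory arose from Polyakov's work on random surfaces~\cite{polyakov}, and its spacelike version now has a probabilistic definition~\cite{dkrv}. In the timelike version the kinetic energy has the opposite sign, and the Euclidean weight is no longer a probability measure. Correlators can still be computed when the external charges are neutralized by an integer number of screening charges. They are then Coulomb gas integrals of Dotsenko--Fateev type~\cite{df}. Since reflection positivity is not expected to hold, one cannot reach real time through the reconstruction theorem of Osterwalder and Schrader~\cite{os}. The integrals have to be continued directly.

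Chatterjee~\cite{lorentz} carried this out on the cylinder. His main theorem \cite[Theorem~2.2]{lorentz} continues the Euclidean correlators to a tube of complex times and expresses their Lorentzian boundary values as contour integrals. His proof, the only one we know of, splits the integral into sectors according to the order of the time variables. In each sector it checks the real parts of all time differences, computes the decay rate of each unbounded variable, and locates the singularities. At the Lorentzian boundary it makes a further analysis of how the singular lines meet.

Our main purpose is to prove that theorem from a single estimate. We write one integral, over a fixed domain, for Euclidean, complex and Lorentzian times alike. Up to constants, the modulus of its integrand does not see the time ordering, and it is bounded by a product with one factor for each screening charge. Each factor has a left-moving and a right-moving singularity. The identity
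\[
\frac1{UV}=\frac1{U+V}\biggl(\frac1U+\frac1V\biggr)
\]
separates the two, whatever the direction of the contour. The result is an $L^p$ bound with $p>1$. This is well suited to the problem, because the singular lines move with the insertions, and one cannot in general dominate the integrands for all nearby configurations by one integrable function.

We also reprove the two theorems of \cite{lorentz} that lead from these correlators to a local net of algebras. The first is locality. It is proved there by inserting zero charges, deforming the contour and establishing a combinatorial identity. We deduce it from a change of variables in the Euclidean integral. The second is the convergence of smeared correlators, proved there by power counting over an arrangement of affine subspaces. We deduce it from a pointwise bound, which also covers a larger set of charges.

For rigorous work on the Euclidean theory, see \cite{chatterjee25,chatterjee26}, and see \cite{gkr,cu} for the related imaginary Liouville theories. Ordering along a complex time contour goes back to Schwinger~\cite{schwinger} and Keldysh~\cite{keldysh}. For another direct passage from Euclidean to Lorentzian correlators, in unitary conformal field theory, see \cite{kqr}.

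Several of our ingredients are borrowed. The contour formula, the affine parametrization of its segments and the use of Morera's theorem come from \cite{lorentz}. Our bound on the tails adapts a triangle inequality argument used there for the Euclidean torus. Deriving locality from Euclidean symmetry is a classical idea \cite{jost,os}, usually implemented with complex Lorentz transformations. The cylinder has no boosts, and we use instead a change of variables that carries the singularities along, as in Hunziker's distortion analyticity~\cite{hunziker}. The pointwise bound rests on a variant of Onsager's electrostatic inequality~\cite{onsager}; see \cite{jsw} for its use with nearest neighbor distances in logarithmic gases.

The statements appear in \S\ref{sec:results}. The main theorem is proved in \S\ref{sec:cont}, and the other two in \S\ref{sec:quant}. The proofs use only textbook analysis and no result of \cite{lorentz}.

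\section{Results}\label{sec:results}

We first recall the Euclidean correlators. We then state the continuation theorem, followed by the results on locality and smearing.

\subsection{Euclidean correlators}

Let $\bS:=\R/2\Z$, with Lebesgue measure of total mass $2$, and let $\|y\|:=\dist(y,2\Z)$. The cylinder is $M:=\R\times\bS$. Throughout the paper we fix $b,\mu>0$ and charges $\alpha_1,\ldots,\alpha_k\in\C$ such that
\begin{equation}\label{eq:charges}
\Re\alpha_j>-\frac1{2b}\quad(1\le j\le k),\qquad w:=-\frac1b\sum_{j=1}^k\alpha_j\in\Z.
\end{equation}
For $\Re z\ge0$ and $y\in\bS$ with $z\pm\I y\notin2\I\Z$, let
\begin{equation}\label{eq:g}
g(z,y):=-\frac{\pi z}2-\frac12\log(1-e^{-\pi(z+\I y)})-\frac12\log(1-e^{-\pi(z-\I y)}).
\end{equation}
These are principal logarithms of numbers in the open right half-plane. Hence $g$ is continuous on its domain, even in $y$, and analytic in $z$ for $\Re z>0$. The Euclidean Green's function is $g(|t|,y)$.

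Suppose that $w\ge0$. Put $N:=k+w$, and $\alpha_n:=b$ for $k<n\le N$. We call the indices $j\le k$ \emph{insertions} and the indices $n>k$ \emph{screening charges}. For distinct points $(t_1,x_1),\ldots,(t_k,x_k)\in M$, write $t=(t_1,\ldots,t_k)$ and $x=(x_1,\ldots,x_k)$, and define
\begin{equation}\label{eq:euc}
\CE(t,x):=\frac{(-\mu)^w}{w!}\int_{M^w}\exp\biggl(-4\sum_{1\le m<n\le N}\alpha_m\alpha_n\,g(|t_m-t_n|,x_m-x_n)\biggr)\prod_{n>k}\dd t_n\,\dd x_n.
\end{equation}
When $w=0$ there is no integration. When $w<0$, set $\CE:=0$. This function is unchanged by permutations of the triples $(\alpha_j,t_j,x_j)$.

A separate result \cite[Theorem~2.1]{lorentz} obtains these formulas as limits of a regularized theory on tori. The continuation theorem is a statement about the formulas themselves, so we take them as the definition of $\CE$. The convergence of \eqref{eq:euc} is part of what we prove.

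\subsection{Lorentzian correlators}

Let
\[
\Omega_k:=\{\tau\in\C^k:\Re\tau_1<\cdots<\Re\tau_k\},
\]
and let $\md$ be the set of $(\tau,x)\in\overline{\Omega_k}\times\bS^k$ such that
\[
(\tau_j-\tau_{j'})\pm\I(x_j-x_{j'})\notin2\I\Z\qquad\text{for all $j\ne j'$ and both signs.}
\]
The set $\md$ contains $\Omega_k\times\bS^k$. It contains every configuration of distinct Euclidean points with $t_1\le\cdots\le t_k$. Finally, for $t\in\R^k$, it contains $(\I t,x)$ exactly when the \emph{non-light-cone condition} holds:
\begin{equation}\label{eq:nlc}
(t_j-t_{j'})\pm(x_j-x_{j'})\notin2\Z\qquad\text{for all $j\ne j'$ and both signs.}
\end{equation}

Given $(\tau,x)\in\md$, define a contour $\gamma:\R\to\C$ by
\[
\gamma(s):=\begin{cases}
\tau_1+s-1&\text{if }s\le1,\\
\tau_j+(s-j)(\tau_{j+1}-\tau_j)&\text{if }j\le s\le j+1,\ 1\le j<k,\\
\tau_k+s-k&\text{if }s\ge k.
\end{cases}
\]
Give insertion $j$ the parameter $s_j:=j$, so that $\gamma(s_j)=\tau_j$. The parameters $s_n\in\R$ of the screening charges are integration variables. The time-ordered differences
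\[
z_{mn}:=\gamma(\max\{s_m,s_n\})-\gamma(\min\{s_m,s_n\})
\]
have nonnegative real parts, because $\Re\gamma$ is nondecreasing. For $w\ge0$, define
\begin{align}
F_{\tau,x}&:=\exp\biggl(-4\sum_{1\le m<n\le N}\alpha_m\alpha_n\,g(z_{mn},x_m-x_n)\biggr)\prod_{n>k}\gamma'(s_n),\notag\\
W(\tau,x)&:=\frac{(-\mu)^w}{w!}\int_{M^w}F_{\tau,x}\prod_{n>k}\dd s_n\,\dd x_n.\label{eq:W}
\end{align}
For $w<0$, set $W:=0$. The integrand is defined almost everywhere. Indeed, the terms with $n\le k$ are nonsingular on $\md$, and a term with $n>k$ is singular for at most two values of $x_n$ once the other variables are fixed.

Under condition \eqref{eq:nlc}, we write
\[
\CL(t,x):=W(\I t,x).
\]
Here the contour arrives from $\I t_1-\infty$, passes through $\I t_1,\ldots,\I t_k$ in this order, and leaves toward $\I t_k+\infty$. Thus $\CL$ is the contour integral in \cite[equation~(2.7)]{lorentz}, written in a particular parametrization. The times may be in any order and may coincide. If $t_j=t_{j+1}$, then $\gamma'=0$ on $(j,j+1)$, and this interval contributes nothing.

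The following is \cite[Theorem~2.2]{lorentz}, with continuity stated on all of $\md$.

\begin{thm}[Lorentzian correlators]\label{thm:main}
Assume \eqref{eq:charges}. If $w\ge0$, the integral \eqref{eq:W} converges absolutely at every point of $\md$, and $W$ is continuous on $\md$. For each $x$, the function $W(\cdot,x)$ is the unique analytic function on $\Omega_k$ that agrees with $\CE(\cdot,x)$ at real points. In particular, for every $(t,x)$ satisfying \eqref{eq:nlc}, this continuation tends to $\CL(t,x)$ as $\tau\to\I t$ in $\Omega_k$. If $w<0$, the continuation and its boundary values vanish identically.
\end{thm}

\subsection{Locality for vertex operators}

The function $\CL$ represents the expectation of an ordered product of the fields $e^{2\alpha_j\phi(t_j,x_j)}$, and in general it depends on the order. The next result, which is \cite[Theorem~2.3]{lorentz}, says that spacelike separated fields commute.

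\begin{thm}[Locality]\label{thm:local}
Assume \eqref{eq:charges} and \eqref{eq:nlc}, and suppose that
\[
|t_{l+1}-t_l|<\|x_{l+1}-x_l\|
\]
for some $1\le l<k$. Then $\CL$ keeps its value when the triples $(\alpha_l,t_l,x_l)$ and $(\alpha_{l+1},t_{l+1},x_{l+1})$ are exchanged.
\end{thm}

\subsection{Smeared observables}

To integrate $\CL$ against test functions, we must control it near the null set where \eqref{eq:nlc} fails. Let
\begin{equation}\label{eq:dj}
d_j^\pm:=\min_{j'\ne j}\|(t_j-t_{j'})\pm(x_j-x_{j'})\|,
\end{equation}
with $d_1^\pm:=1$ when $k=1$.

\begin{thm}[Light-cone bound]\label{thm:smear}
Assume \eqref{eq:charges}, with $b<1$ and real charges. For each $R>0$ there is a constant $c$ such that
\begin{equation}\label{eq:pointwise}
|\CL(t,x)|\le c\prod_{j=1}^k(d_j^+d_j^-)^{-\alpha_j^2}
\end{equation}
whenever \eqref{eq:nlc} holds and $\max_j|t_j|\le R$. If also $\alpha_j^2<1/2$ for all $j\le k$, then $\CL$ is locally integrable on $M^k$.
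\end{thm}

This contains \cite[Theorem~2.4]{lorentz}, which asserts the absolute convergence of smeared correlators when $b<1/\sqrt2$ and the charges are integer multiples of $b$ with $|\alpha_j|<1/\sqrt2$. Such charges satisfy \eqref{eq:charges}, since $1/\sqrt2<1/(2b)$.

All three theorems are trivial when $w<0$, so from now on we assume that $w\ge0$.

\section{Analytic continuation}\label{sec:cont}

This section proves Theorem~\ref{thm:main}. We write $X\lesssim Y$ when $X\le cY$ for a constant $c$, and $X\asymp Y$ when $X\lesssim Y\lesssim X$. Constants, including those in $O(1)$, may depend on $b$, $\mu$, the charges, and the parameters $R$ and $\kappa$ below. Any other dependence will be stated.

\subsection{The size of the Green's function}

For $\zeta,z\in\C$ and $y\in\bS$, let
\[
\rho(\zeta):=\min\{1,\dist(\zeta,2\I\Z)\},\qquad D(z,y):=2\cosh\pi z-2\cos\pi y.
\]
Note that $\rho(\zeta-\zeta')$ is a metric on $\C/2\I\Z$. In particular, $\rho$ is even, subadditive and $1$-Lipschitz.

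\begin{lmm}\label{lem:kernel}
On the domain of $g$, we have $e^{-2g}=D$ and $|\Im g(z,y)|\le\frac\pi2(1+|\Im z|)$. For all $z\in\C$ and $y\in\bS$,
\begin{equation}\label{eq:D}
|D(z,y)|\asymp e^{\pi|\Re z|}\rho(z+\I y)\rho(z-\I y).
\end{equation}
\end{lmm}

\begin{proof}
The first two claims are read off from \eqref{eq:g}. For the third, write
\[
D(z,y)=4\sinh\frac{\pi(z+\I y)}2\,\sinh\frac{\pi(z-\I y)}2.
\]
The ratio of $|\sinh(\pi\zeta/2)|$ to $e^{\pi|\Re\zeta|/2}\rho(\zeta)$ extends to a positive continuous function on $\C/2\I\Z$ that tends to $1/2$ at both ends. It is therefore bounded above and below by positive constants.
\end{proof}

\subsection{Bounding the integrand}

For $1\le n\le N$, define the left-moving and right-moving coordinates $\zeta_n^\pm:=\gamma(s_n)\pm\I x_n$ in $\C/2\I\Z$, and put
\[
P^\pm:=\prod_{1\le m<n\le N}\rho(\zeta_m^\pm-\zeta_n^\pm)^{2\Re(\alpha_m\alpha_n)}.
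\]

\begin{lmm}\label{lem:bound}
If $(\tau,x)\in\md$ and $\max_j|\tau_j|\le R$, then almost everywhere on $M^w$,
\[
|F_{\tau,x}|\lesssim P^+P^-\prod_{n>k}|\gamma'(s_n)|e^{-2\pi b^2|s_n|}.
\]
\end{lmm}

\begin{proof}
For $\beta\in\C$ we have $|e^{-4\beta g}|=|D|^{2\Re\beta}e^{4\Im\beta\,\Im g}$. At the arguments occurring in $F_{\tau,x}$, the last factor is bounded, because $|\Im z_{mn}|\le2R$. Since $D$ is even in $z$, we may replace $z_{mn}$ by $\gamma(s_m)-\gamma(s_n)$ inside $D$. So \eqref{eq:D} gives
\[
|F_{\tau,x}|\lesssim e^{2\pi L}P^+P^-\prod_{n>k}|\gamma'(s_n)|,\qquad
L:=\sum_{m<n}\Re(\alpha_m\alpha_n)\,|\Re\gamma(s_m)-\Re\gamma(s_n)|.
\]
Now $\gamma(s)=s+O(1)$. Hence the absolute value appearing in $L$ is $O(1)$ for two insertions, and it is $|s_n|+O(1)$ for an insertion and a screening charge $n$. For two screening charges it is at most $|s_m|+|s_n|+O(1)$, and its coefficient $b^2$ is positive. Using $\sum_{j\le k}\alpha_j=-bw$, we get
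\[
L\le\bigl(-b^2w+b^2(w-1)\bigr)\sum_{n>k}|s_n|+O(1)=-b^2\sum_{n>k}|s_n|+O(1).\qedhere
\]
\end{proof}

\subsection{Integrating one screening charge}

For $1\le n\le N$, let
\[
d_n^\pm:=\min_{j\le k,\ j\ne n}\rho(\zeta_n^\pm-\zeta_j^\pm)
\]
be the distance to the nearest other insertion, with $\min\varnothing:=1$. For $n\le k$ and $\tau=\I t$, this agrees with \eqref{eq:dj}. For $n>k$, it involves no integration variables other than $(s_n,x_n)$. The following lemma is the key estimate.

\begin{lmm}\label{lem:one}
Let $0<\kappa<1$ and $n>k$. If $(\tau,x)\in\md$ and $\max_j|\tau_j|\le R$, then
\[
\int_M(d_n^+d_n^-)^{-\kappa}\,|\gamma'(s_n)|e^{-2\pi b^2|s_n|}\,\dd s_n\,\dd x_n\lesssim1.
\]
\end{lmm}

\begin{proof}
For every line segment $\sigma\subset\C$ of length at most $2+4R$,
\begin{equation}\label{eq:line}
\int_\sigma\rho(\zeta)^{-\kappa}\,|\dd\zeta|\lesssim1.
\end{equation}
Indeed, only boundedly many points of $2\I\Z$ lie within distance $1$ of $\sigma$, and $|u|^{-\kappa}$ has uniformly bounded integrals over real intervals of bounded length.

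Fix insertions $j$ and $j'$, possibly equal. For $a\in\C$ and $y\in\bS$, let
\[
U:=\rho(a+\I y-\zeta_j^+),\qquad V:=\rho(a-\I y-\zeta_{j'}^-).
\]
By subadditivity, $U+V\ge\rho(2a-\zeta_j^+-\zeta_{j'}^-)$, and this lower bound does not involve $y$. Therefore
\[
(UV)^{-\kappa}=(U+V)^{-\kappa}\biggl(\frac1U+\frac1V\biggr)^{\kappa}
\le\rho(2a-\zeta_j^+-\zeta_{j'}^-)^{-\kappa}\,(U^{-\kappa}+V^{-\kappa}).
\]
Applying \eqref{eq:line} first in $y$ and then in $a$, we see that for every segment $\sigma$ of length at most $1+2R$,
\[
\int_\sigma\int_{\bS}(UV)^{-\kappa}\,\dd y\,|\dd a|\lesssim1.
\]
With $a=\gamma(s_n)$ and $y=x_n$, the function $(d_n^+d_n^-)^{-\kappa}$ is at most the sum of $(UV)^{-\kappa}$ over the $k^2$ pairs $(j,j')$. For each $m\in\Z$, the contour maps $[m,m+1]$ affinely onto a segment, possibly a point, of length at most $1+2R$. So $s_n\in[m,m+1]$ contributes $\lesssim e^{-2\pi b^2|m|}$ to the integral in the lemma. Summing over $m$ finishes the proof.
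\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

By \eqref{eq:charges}, we can choose $\kappa\in(0,1)$ with $\kappa\ge-2b\Re\alpha_j$ for all $j\le k$. Choose $p>1$ with $p\kappa<1$. Define a finite measure $\nu$ on $M^w$ and a function $f_{\tau,x}$ by
\[
\dd\nu:=\prod_{n>k}e^{-2\pi b^2|s_n|}\,\dd s_n\,\dd x_n,\qquad f_{\tau,x}:=F_{\tau,x}\prod_{n>k}e^{2\pi b^2|s_n|},
\]
so that the integral in \eqref{eq:W} is $\int f_{\tau,x}\,\dd\nu$.

\paragraph{Absolute convergence.}
Let $K\subset\md$ be compact, and let constants depend on $K$ and $p$. By the definition of $\md$, there is an $\eta>0$ such that $\rho(\zeta_j^\pm-\zeta_{j'}^\pm)\ge2\eta$ on $K$ for all insertions $j\ne j'$. Thus, in $P^\pm$, the factors joining two insertions are bounded. The factors joining two screening charges are at most $1$. For each $n>k$, at most one insertion $j$ has $\rho(\zeta_n^\pm-\zeta_j^\pm)<\eta$, so the product of the factors joining $n$ to the insertions is $\lesssim(d_n^\pm)^{-\kappa}$. Since $\gamma'$ is bounded, Lemma~\ref{lem:bound} gives
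\[
|f_{\tau,x}|^p\lesssim\prod_{n>k}(d_n^+d_n^-)^{-p\kappa}|\gamma'(s_n)|.
\]
The $\nu$-integral of the right side factorizes. By Lemma~\ref{lem:one} with exponent $p\kappa$,
\begin{equation}\label{eq:Lp}
\sup_{(\tau,x)\in K}\int|f_{\tau,x}|^p\,\dd\nu<\infty.
\end{equation}
In particular, \eqref{eq:W} converges absolutely.

\paragraph{Continuity.}
Take a sequence in $\md$ converging to $(\tau,x)\in\md$. As $g$ is continuous on its domain, the corresponding integrands converge to $f_{\tau,x}$ wherever the latter is defined, and so almost everywhere. By \eqref{eq:Lp}, they are bounded in $L^p(\nu)$. On a finite measure space, an almost everywhere convergent sequence that is bounded in $L^p$ for some $p>1$ converges in $L^1$ (Vitali's theorem). Hence $W$ is continuous on $\md$.

\paragraph{Analyticity.}
Fix $x$. For $\tau\in\Omega_k$, the function $\Re\gamma$ is strictly increasing. So outside the null set where two of $s_1,\ldots,s_N$ coincide, every $z_{mn}$ has positive real part for all $\tau\in\Omega_k$. Since $z_{mn}$ and $\gamma'(s_n)$ are affine in $\tau$, the integrand is analytic on $\Omega_k$. By \eqref{eq:Lp}, we may apply Fubini's theorem to the integral of $W$ around a small triangle in any one variable $\tau_j$, and that integral is therefore zero. By Morera's theorem, $W(\cdot,x)$ is analytic in each variable. Being continuous, it is analytic on $\Omega_k$.

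\paragraph{Euclidean values and uniqueness.}
Let $(t,x)\in\md$ with $t$ real. Then $\gamma$ is a nondecreasing piecewise affine map of $\R$ onto $\R$, and $z_{mn}=|\gamma(s_m)-\gamma(s_n)|$. The substitution $t_n=\gamma(s_n)$ turns \eqref{eq:W} into \eqref{eq:euc}, so $W(t,x)=\CE(t,x)$. After relabeling the insertions, this also shows that \eqref{eq:euc} converges absolutely for any distinct points of $M$.

Finally, an analytic function that vanishes at the real points of $\Omega_k$ has zero Taylor series at those points. It vanishes identically, since $\Omega_k$ is convex. This proves uniqueness. The claim about boundary values is a special case of continuity on $\md$. \qed

\section{Locality and smearing}\label{sec:quant}

We now prove Theorems~\ref{thm:local} and~\ref{thm:smear}. The two arguments are independent of each other.

\subsection{Shearing the cylinder}

The next lemma continues $\CE$ in one complex direction without reference to any ordering of the insertions.

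\begin{lmm}\label{lem:shear}
Let $h:\bS\to\R$ satisfy $|h(y)-h(y')|\le\|y-y'\|$. Let $(r_1,x_1),\ldots,(r_k,x_k)$ be distinct points of $M$, and put $\mathbf h:=(h(x_1),\ldots,h(x_k))$. Then $\lambda\mapsto\CE(r+\lambda\mathbf h,x)$ extends from $(-1,1)$ to an analytic function on the unit disc.
\end{lmm}

\begin{proof}
For real $\lambda$, substitute $t_n=r_n+\lambda h(x_n)$ for $n>k$ in \eqref{eq:euc}. The Jacobian is $1$, and by Lemma~\ref{lem:kernel} the integrand becomes
\begin{equation}\label{eq:sheared}
\prod_{m<n}D\bigl(r_m-r_n+\lambda(h(x_m)-h(x_n)),\,x_m-x_n\bigr)^{2\alpha_m\alpha_n}.
\end{equation}
Outside a null set, each factor has the form $D(u+\lambda a,y)^{2\beta}$, with $u,a$ real, $|a|\le\|y\|$, and $(u,y)\ne(0,0)$. If $y=0$, the factor does not depend on $\lambda$.

Suppose that $y\ne0$. Take a complex $\lambda$ with $|\lambda|<1$, and put $z:=u+\lambda a$, so that $|\Im z|<\|y\|\le1$. Then
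\[
\Im D(z,y)=2\sinh(\pi\Re z)\sin(\pi\Im z)
\]
vanishes only when $z$ is real or purely imaginary, and in both cases $D(z,y)>0$. So the principal power $D(z,y)^{2\beta}$ is analytic in $\lambda$, and its modulus is comparable to $|D(z,y)|^{2\Re\beta}$. Moreover, $|a|\le\|y\|\le\rho(u\pm\I y)$ and $\rho$ is $1$-Lipschitz. Hence
\[
(1-|\lambda|)\,\rho(u\pm\I y)\le\rho(z\pm\I y)\le2\rho(u\pm\I y),\qquad|\Re z-u|\le1.
\]
By \eqref{eq:D}, $|D(z,y)|\asymp D(u,y)$, uniformly for $\lambda$ in a compact subset of the disc.

On such a subset, \eqref{eq:sheared} is thus dominated by a constant times its modulus at $\lambda=0$. That modulus is integrable by \S\ref{sec:mainproof}, so the integral of \eqref{eq:sheared} is analytic in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We fix $x$ and drop it from the notation. Let $\widetilde W(\tau)$ be the function \eqref{eq:W} formed after exchanging the triples $(\alpha_l,\tau_l,x_l)$ and $(\alpha_{l+1},\tau_{l+1},x_{l+1})$. By Theorem~\ref{thm:main} and the symmetry of $\CE$, it is the continuation of $\CE$ to the tube $\widetilde\Omega_k$ in which these two times have the opposite order. We must show that $W(\I t)=\widetilde W(\I t)$. Let
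\[
\Sigma:=\{\tau\in\C^k:\ \tau_{l+1}-\tau_l=\I(t_{l+1}-t_l),\ \ \Re\tau_j<\Re\tau_{j+1}\text{ for }j\ne l\}.
\]
By \eqref{eq:nlc}, this set lies in the domains of both $W$ and $\widetilde W$. Deleting the coordinate $\tau_{l+1}$ identifies it with $\Omega_{k-1}$. Both functions are analytic on $\Sigma$. Indeed, by continuity they are the locally uniform limits, as $\epsilon\downarrow0$, of the analytic functions $W(\tau+\epsilon e_{l+1})$ and $\widetilde W(\tau-\epsilon e_{l+1})$, where $e_{l+1}$ is a coordinate vector.

Take $h(y):=\|y-x_l\|$ and any $r\in\R^k$ such that
\[
r_l=r_{l+1},\qquad r_{j+1}-r_j>1\quad\text{for }j\ne l.
\]
The points $(r_j,x_j)$ are distinct, since $x_l\ne x_{l+1}$. Let $E$ be the function on the unit disc given by Lemma~\ref{lem:shear}. As $0\le h\le1$ and $h(x_l)=0<h(x_{l+1})$, the point $r+\lambda\mathbf h$ lies in $\Omega_k$ for $\lambda$ in the right half of the disc, and in $\widetilde\Omega_k$ for $\lambda$ in the left half. Comparing values at real $\lambda$, the identity theorem gives
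\[
E(\lambda)=W(r+\lambda\mathbf h)\ \text{ if }\Re\lambda>0,\qquad
E(\lambda)=\widetilde W(r+\lambda\mathbf h)\ \text{ if }\Re\lambda<0.
\]
Spacelike separation says precisely that $\theta:=(t_{l+1}-t_l)/h(x_{l+1})$ lies in $(-1,1)$. Letting $\lambda\to\I\theta$ from the two sides, we find that $W=\widetilde W$ at the point $r+\I\theta\mathbf h\in\Sigma$.

As $r$ varies, these points fill a translate of a nonempty open subset of $\R^{k-1}$ inside $\Omega_{k-1}$. By the Taylor series argument of \S\ref{sec:mainproof}, $W=\widetilde W$ on all of $\Sigma$. Finally, $\I t+\epsilon r\in\Sigma$ for every $\epsilon>0$. Letting $\epsilon\downarrow0$ gives $W(\I t)=\widetilde W(\I t)$.
\end{proof}

\subsection{Expectations of smeared observables}

Lemmas~\ref{lem:bound} and~\ref{lem:one} hold uniformly as the insertions approach each other's light cones. So we only need a bound on $P^\pm$ that does not assume the insertions to be separated. We obtain it by completing the square in each cluster of charges, as in \cite[\S5.1]{lorentz}, but one scale at a time.

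\begin{lmm}\label{lem:onsager}
Suppose that the charges are real, that $\kappa\ge b^2$, and that $\kappa\ge-2b\alpha_j$ for all $j\le k$. If $\zeta_1^\pm,\ldots,\zeta_N^\pm$ are distinct, then
\[
P^\pm\lesssim\prod_{j\le k}(d_j^\pm)^{-\alpha_j^2}\prod_{n>k}(d_n^\pm)^{-\kappa}.
\]
\end{lmm}

\begin{proof}
Fix a sign and omit it, and write $\rho_{mn}:=\rho(\zeta_m-\zeta_n)$. For $0<\epsilon<1$, join $m$ and $n$ when $\rho_{mn}\le\epsilon$, and call the connected components $\epsilon$-clusters. Two indices share an $\epsilon$-cluster if $\epsilon\ge\rho_{mn}$, and they do not if $\epsilon<\rho_{mn}/N$. So the set of $\epsilon$ for which they share one has measure $-\log\rho_{mn}+O(1)$ under $\dd\epsilon/\epsilon$. Consequently,
\begin{equation}\label{eq:scales}
\log P=O(1)+\int_0^1\sum_{\epsilon\text{-clusters }S}\Theta(S)\,\frac{\dd\epsilon}\epsilon,
\end{equation}
where
\[
\Theta(S):=-2\sum_{\substack{m,n\in S\\ m<n}}\alpha_m\alpha_n=\sum_{n\in S}\alpha_n^2-\biggl(\sum_{n\in S}\alpha_n\biggr)^2.
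\]
Let $u$ be the number of screening charges in $S$. If $S$ contains no insertion, then $\Theta(S)\le0$. If it contains exactly one insertion $j$, then $\Theta(S)\le-2b\alpha_ju\le\kappa u$. If it contains two or more, the second formula for $\Theta$ gives $\Theta(S)\le\sum_{j\in S,\,j\le k}\alpha_j^2+\kappa u$.

An index $n$ can share its cluster with an insertion other than itself only when $\epsilon\ge d_n/N$. Hence the sum in \eqref{eq:scales} is at most
\[
\sum_{j\le k}\alpha_j^2\,1_{\{\epsilon\ge d_j/N\}}+\kappa\sum_{n>k}1_{\{\epsilon\ge d_n/N\}}.
\]
Integrating against $\dd\epsilon/\epsilon$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smear}]
Since $b<1$ and \eqref{eq:charges} holds, Lemma~\ref{lem:onsager} applies with some $\kappa<1$. Insert its bound into Lemma~\ref{lem:bound}, and integrate each screening charge using Lemma~\ref{lem:one}. This gives \eqref{eq:pointwise}.

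Now suppose that $\beta:=\max_{j\le k}\alpha_j^2<1/2$. We may assume that $k\ge2$, since $\CL$ is locally bounded when $k=1$. The map $(u,y)\mapsto(u+y,u-y)$ from $[-R,R]\times\bS$ to $\bS\times\bS$ has constant nonzero Jacobian and bounded multiplicity. Applying it to each insertion decouples the two signs in \eqref{eq:pointwise}. As $d_j^\pm\le1$, it remains to show that
\[
\int_{\bS^k}\prod_{j=1}^k\Bigl(\min_{j'\ne j}\|y_j-y_{j'}\|\Bigr)^{-\beta}\,\dd y_1\cdots\dd y_k<\infty.
\]
The points $y_j$ cut the circle into arcs with lengths $a_1,\ldots,a_k$, which add up to $2$. The $j$th minimum is the smaller of the two lengths adjacent to $y_j$, so it is at least half their product. Each arc has two endpoints, and the integrand is therefore $\lesssim(a_1\cdots a_k)^{-2\beta}$. For each cyclic order of the points, this leaves a Dirichlet integral over the simplex $a_1+\cdots+a_k=2$, which converges because $2\beta<1$.
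\end{proof}

\end{document}
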